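\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\I}{\mathrm{i}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\Dol}{\mathrm{Dol}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\GM}{\mathrm{GM}}
\newcommand{\KS}{\mathrm{KS}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Chern connections and nonlinear harmonic bundles]{Chern connections, twisting maps and variations of nonabelian Hodge structure}
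\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li and Sheng proved that the variation of nonabelian Hodge structure of a family of curves is a nonlinear harmonic bundle when the structure group is $\CC^*$ or semisimple. We give a short proof which covers all connected reductive groups at once. It rests on one formula for the differential of the relative nonabelian Hodge map, read off from the Chern connection of a local universal Higgs bundle. The formula also identifies the twisting map, up to a constant, with the Hodge isomorphism between de Rham and Dolbeault cohomology.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Hitchin \cite{Hit87}, Donaldson \cite{Don87}, Corlette \cite{Cor88} and Simpson \cite{Sim88,Sim92} showed that harmonic metrics convert semisimple flat bundles into polystable Higgs bundles and back. The model example is a polarized variation of Hodge structure, where the Hodge metric relates the Gauss-Manin connection to the Kodaira-Spencer map.

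This example has a nonabelian counterpart. Let $f:X\to S$ be a smooth projective family of curves of genus at least two over a smooth complex variety, and let $G$ be a connected complex reductive group. We write $M_{\dR}\to S$ and $M_{\Dol}\to S$ for the smooth loci of the relative moduli spaces of irreducible flat $G$-bundles and of stable $G$-Higgs bundles with vanishing rational characteristic classes. Simpson \cite{Sim94,Sim97} equipped $M_{\dR}$ with a Gauss-Manin connection $\nabla_{\GM}$ and a Hodge filtration. The associated graded object is a Higgs field $\theta_{\KS}$ on $M_{\Dol}$, made explicit by Chen \cite{Che12} and Fu-Sheng \cite{FS25}.

Following a proposal of Sheng \cite{She25}, Li and Sheng \cite{LS26} introduced a procedure for passing between such objects, the twisted Simpson mechanism. Consider a fiber bundle with two fiberwise complex structures $J^A,J^B$, a fiberwise metric $g$ which is K\"ahler for both, and a twisting map, which here is an isometry $\beta$ of the vertical tangent bundle with $\beta J^A=J^B\beta$. The mechanism sends a flat structure $(\partial_A,\dbar_A)$ to the pair
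\begin{equation}\label{eq:mechanism}
\theta=\tfrac12|J^A-J^B|_g^{-1}\beta(\partial_A-\partial_\omega),\qquad
\dbar_B=\beta(\dbar_A-\dbar_{A,0})+\dbar_{B,0}-\bar\theta_J .
\end{equation}
The notation is recalled in \S\ref{sub:mechanism}. The opposite direction consists of the same equations solved for $\dbar_A$ and $\partial_A$. Thus a flat bundle and a Higgs bundle are reconstructed from each other, and form a nonlinear harmonic bundle, when \eqref{eq:mechanism} holds. Our purpose is to give a short proof of the following

\begin{theorem}[Theorem \ref{thm:main}]\label{thm:intro}
The nonabelian Hodge map $M_{\Dol}\to M_{\dR}$ is a diffeomorphism over $S$. The twisted Simpson mechanism, with the fiberwise Hitchin metric and the twisting map $(1+J^AJ^B)/\sqrt2$, reconstructs each of $(M_{\dR},\nabla_{\GM})$ and $(M_{\Dol},\theta_{\KS})$ from the other.
\end{theorem}

For $G=\CC^*$ and for semisimple $G$, this is the culminating theorem of \cite{LS26} (Theorem 1.16 there). The general reductive case is stated as an expectation at the end of that paper.

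The proof in \cite{LS26} has two separate parts. Rank one is a coordinate calculation over the Siegel upper half-space. The semisimple case is built on the gauge-theoretic joint moduli space over Teichm\"uller space of Collier-Toulisse-Wentworth \cite{CTW25}. It uses their semiharmonic representatives, their descriptions of the isomonodromic and horizontal distributions, and their regularity theorem. Parts of the statement can also be approached in other ways. Hu-Sun-Zuo \cite{HSZ25} computed the antiholomorphic derivative of an isomonodromic section for vector bundles by studying the first-order deformation of the harmonic metric. This amounts to the second equation in \eqref{eq:mechanism}. Hitchin \cite{Hit26} averaged the isomonodromic connection over the circle action and used the result to construct a complex structure on the total space. To apply his construction here, one would still have to compare that structure with Simpson's.

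Let us explain our approach. We do not follow an isomonodromic leaf. We start from a holomorphic universal family of Higgs bundles and differentiate its flat connections $D=\nabla+\phi+\phi^*$ by means of the Chern connection on the total space of the family. A decomposition into types gives
\begin{equation}\label{eq:intro}
\dot D=(1+C)\,b+(1-C)\,\phi\mu .
\end{equation}
Here $\mu$ is the Kodaira-Spencer form of the curve, $C$ is the usual quaternionic structure on one-forms, and $b$ depends complex-linearly on the direction of differentiation. The form $b$ never has to be computed. For $\mu=0$, formula \eqref{eq:intro} produces the twisting map. When $\dot D$ is exact, it gives the second equation in \eqref{eq:mechanism}. Paired with $\phi+\phi^*$, it gives the differential of the energy, and one more derivative gives the first equation. The inputs are the classical facts listed in \S\ref{sub:harmonic} and \S\ref{sub:moduli}. No result of \cite{LS26,CTW25,HSZ25,Hit26} is used.

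Several ideas are borrowed. For a fixed manifold, the Chern connection of a family is known to give harmonic Kodaira-Spencer forms, by Schumacher-Toma \cite{ST92} for vector bundles and Biswas-Schumacher \cite{BS06} for Higgs bundles. We apply their device to a moving curve. That the energy is a K\"ahler potential on each fiber is due to Hitchin \cite[\S9]{Hit87}, and its first variation along a leaf is well known, see \cite[\S2.2]{Hit26} and \cite[Lem.~5.19]{CTW25}. Both are reproved below. The idea of finding $\partial_\omega$ by differentiating this first variation is taken from \cite[\S6.3]{LS26}.

\section{Preliminaries}

\subsection{Twisted Simpson mechanism}\label{sub:mechanism}
We recall the definitions of \cite[\S6.1]{LS26}. Let $\pi:M\to S$ be a smooth fiber bundle with fiberwise complex structures $J^A,J^B$, whose $\I$-eigenbundles are $T^A,T^B$. Let $TS$ be the holomorphic tangent bundle of $S$, and $J_S$ the complex structure on $TS^\RR$.

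A \emph{$\dbar$-operator} (resp.\ \emph{almost connection}) for $J^A$ is a lift of $\pi^*\overline{TS}$ (resp.\ $\pi^*TS$) to $TM^\CC/\overline{T^A}$, and likewise for $J^B$. A \emph{connection}, that is, a lift $\pi^*TS^\RR\to TM^\RR$, induces operators of all four kinds by complexification. The canonical $\dbar$-operator of a holomorphic fibration is induced by any complex-linear connection.

In \eqref{eq:mechanism}, $\dbar_{A,0}$ and $\dbar_{B,0}$ are reference $\dbar$-operators and $|\cdot|_g$ is the operator norm. The operator $\partial_\omega$ is a \emph{symplectic almost connection}: it comes from a connection which induces $\dbar_A$ and preserves the fiberwise form $g(J^A\cdot,\cdot)$. Finally,
\[
\bar\theta_J(\bar v)=\mathrm{pr}_{T^B}\bigl(\I J^A\overline{\theta(v)}\bigr),\qquad v\in TS .
\]

We regard a Higgs field $\theta:\pi^*TS\to T^B$ also as the real map, satisfying $\theta J_S=J^B\theta$, of which it is the complexification. In these terms \eqref{eq:mechanism} reduces to two real conditions.

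\begin{lemma}\label{lem:real}
Let $M_A,M_B$ be two structures of holomorphic fibration on $M$, with $J^C:=J^AJ^B=-J^BJ^A$, and let $g$ be fiberwise K\"ahler for both. Let $\ell$ be the connection underlying a flat holomorphic connection on $M_A$, and let $\theta$ be a Higgs field on $M_B$. Let $\omega$ be a closed real $(1,1)$-form on $M_A$ which restricts to $g(J^A\cdot,\cdot)$ on the fibers. Assume that
\begin{itemize}
\item[(i)] the connection $\ell+J^C\theta$ is complex-linear for $M_B$;
\item[(ii)] $\omega(\ell v,J^Au)=g\bigl(2(1-J^C)\theta v,u\bigr)$ for all $v\in TS^\RR$ and all vertical $u$.
\end{itemize}
Then \eqref{eq:mechanism} holds with $\beta=(1+J^C)/\sqrt2$, where $\dbar_{A,0},\dbar_{B,0}$ are induced by $\ell$, and $\partial_\omega$ is induced by the connection $L$ which is $\omega$-orthogonal to the fibers.
\end{lemma}

\begin{proof}
By the quaternion relations, $\beta$ is an isometry with inverse $(1-J^C)/\sqrt2$, we have $\beta J^A=J^B\beta$, and $|J^A-J^B|_g=\sqrt2$. The connection $L$ induces $\dbar_A$ because $\omega$ has type $(1,1)$. It preserves the fiberwise form because $\mathcal L_{Lv}\omega=\D\iota_{Lv}\omega$ vanishes on the fibers. By (ii), $\ell-L=2(1-J^C)\theta=2\sqrt2\,\beta^{-1}\theta$, which gives the first equation.

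Since $J^A$ and $J^C$ map $\overline{T^B}$ to $T^B$, condition (i) gives, for $v\in TS$,
\[
(\dbar_{B,0}-\dbar_B)(\bar v)=-J^AJ^B\overline{\theta(v)}=\I J^A\overline{\theta(v)}=\bar\theta_J(\bar v).
\]
This is the second equation, as $\dbar_{A,0}=\dbar_A$.
\end{proof}

\subsection{Harmonic forms}\label{sub:harmonic}
Fix a compact real form $K$ of $G$, and an invariant symmetric bilinear form $\kappa$ on $\mathfrak g$ which is real and negative definite on $\mathfrak k$. One may take the Killing form for semisimple $G$, and $\kappa(x,y)=xy$ for $G=\CC^*$.

Let $P$ be a $G$-bundle on a compact Riemann surface $\Sigma$. A \emph{metric} on $P$ is a reduction to $K$. It defines an antilinear involution $*$ of $\ad P$, equal to $-1$ on $\mathfrak k$, which we extend to forms by conjugating the form part. Thus $[\alpha,\gamma]^*=-[\alpha^*,\gamma^*]$. On $A^1(\Sigma,\ad P)$ put
\[
C\alpha=(\alpha^{1,0})^*-(\alpha^{0,1})^*,\qquad
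\langle\alpha,\gamma\rangle=\I\int_\Sigma\kappa(\alpha\wedge C\gamma).
\]
The pairing is the $L^2$ Hermitian product. The operator $C$ is antilinear, preserves $\Re\langle\cdot,\cdot\rangle$, and satisfies $C^2=-1$. We have $\langle\alpha^*,\gamma^*\rangle=\overline{\langle\alpha,\gamma\rangle}$. Hence the product of two Hermitian forms ($\alpha^*=\alpha$), or of two skew-Hermitian forms, is real, while the product of one of each kind is imaginary.

We use the following classical facts on a single curve.
\begin{itemize}
\item[(F1)] \cite{Hit87,Don87,Cor88,Sim88,Sim92} A stable Higgs bundle $(P,\phi)$ with vanishing rational characteristic classes has a \emph{harmonic metric}, whose Chern connection $\nabla$ satisfies $F_\nabla+[\phi,\phi^*]=0$. Put $\Psi=\phi+\phi^*$. Then $D=\nabla+\Psi$ is flat. The assignment $(P,\phi)\mapsto D$ is a bijection onto the isomorphism classes of irreducible flat bundles, and preserves automorphism groups.
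\item[(F2)] \cite[\S\S1--2]{Sim92} The operators $D'=\nabla^{1,0}+\phi^*$ and $D''=\nabla^{0,1}+\phi$ on $A^\bullet(\Sigma,\ad P)$ satisfy the K\"ahler identities. In particular, the space $\calH$ of one-forms killed by both represents $H^1(D)$ and also $H^1(D'')$. In either case the representative of a closed form is its image under the orthogonal projection $H$ onto $\calH$.
\end{itemize}

\begin{lemma}\label{lem:C}
The operator $C$ commutes with $H$, and $\Psi$ is orthogonal to all $D$-exact forms.
\end{lemma}

\begin{proof}
Expanding by types gives $D''C\alpha=-(D'\alpha)^*$ and $D'C\alpha=(D''\alpha)^*$. So the real isometry $C$ preserves $\calH$, hence also $\calH^\perp$. Next, $DC\Psi=D(\phi^*-\phi)=[\phi,\phi^*]-[\phi^*,\phi]=0$, so $\langle D\xi,\Psi\rangle=0$ by Stokes' theorem.
\end{proof}

\subsection{Relative moduli spaces}\label{sub:moduli}
Fix $s_0\in S$, a coordinate ball $U$ centered at $s_0$, and put $\Sigma=X_{s_0}$. Lifting the rays of $U$ orthogonally to the fibers, for some Hermitian metric on $X$, gives a smooth trivialization $X|_U\cong U\times\Sigma$. For $v\in T_{s_0}S^\RR$, let $\tilde v$ be the resulting vector field along $\Sigma$. The map $v\mapsto\tilde v$ is complex-linear. The Kodaira-Spencer class of $v$ is represented by
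\[
\mu_v=\dbar(\tilde vz)\otimes\partial_z\in A^{0,1}(\Sigma,T\Sigma),
\]
where $z$ is any local holomorphic function on $X$ which is a coordinate on the fibers.

The objects in Theorem \ref{thm:intro} have the following standard descriptions.
\begin{itemize}
\item[(F3)] \cite[\S\S8--9]{Sim94}, \cite{Gol84} Monodromy identifies $M_{\dR}|_U$ biholomorphically with $U\times M_{\B}$, where $M_{\B}$ is the smooth irreducible locus of the character variety of $\Sigma$. The connection $\ell$ underlying $\nabla_{\GM}$ is the product connection. A smooth family of flat connections gives a smooth map to $M_{\B}$, with derivative $[\dot D]\in H^1(D)=T_{[D]}M_{\B}$. The structure $J^A$ is multiplication by $\I$ on $H^1(D)$.
\item[(F4)] \cite[\S\S9--10]{Sim94} The map $M_{\Dol}\to S$ is a holomorphic submersion. Each point has a neighborhood $T$ with a universal family: a holomorphic $G$-bundle $P$ on $X_T=X\times_ST$ and a holomorphic section $\phi$ of $\ad P\otimes\Omega_{X_T/T}$. The deformation class $[\dot D'']$ identifies the vertical tangent space with $H^1(D'')$, and $J^B$ with multiplication by $\I$. The Hitchin metric $g$ is $\Re\langle\cdot,\cdot\rangle$ on $\calH\cong H^1(D'')$. It is K\"ahler for $J^A$ and $J^B$ \cite{Hit87,Fuj91}.
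\item[(F5)] \cite[\S8]{Sim97}, \cite{Che12,FS25} The Higgs field $\theta=\theta_{\KS}$ is the value at $\lambda=0$ of $\lambda\nabla_{\GM}$ on the moduli space of $\lambda$-connections. It is given by contracting $\phi$ with the Kodaira-Spencer class:
\begin{equation}\label{eq:theta}
\theta v=-H(\phi\mu_v)\in\calH\cong H^1(D'').
\end{equation}
\end{itemize}

\begin{remark}
The sign in \eqref{eq:theta} matters, so we check it. The flat connection $D^\lambda=\nabla+\lambda^{-1}\phi+\lambda\phi^*$ defines on each $X_s$ the $\lambda$-connection $((D^\lambda)^{0,1},\lambda(D^\lambda)^{1,0})$, and these form a Gauss-Manin leaf. The flow of $\lambda\nabla_{\GM}(v)$ reaches $s=s_0+\lambda\tau v$ at time $\tau$. There $\D z+\lambda\tau\,\D(\tilde vz)$ has type $(1,0)$ up to $O(|\lambda|^2)$, so the $(0,1)$-part of $\phi$ is $-\lambda\tau\,\phi\mu_v+O(|\lambda|^2)$. The limit as $\lambda\to0$ is the Higgs bundle $(\nabla^{0,1}-\tau\phi\mu_v,\phi)$.
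\end{remark}

\begin{remark}
Universal families do exist near every smooth stable point. Luna's slice theorem, applied to Simpson's fine moduli space of framed Higgs bundles, gives a local model $T/\Gamma$. Here $T$ is smooth and carries a family, and $\Gamma=\Aut(P,\phi)/Z(G)$ is finite. For $1\ne\gamma\in\Gamma$, the image of $1-\gamma$ is a Higgs summand of $\ad P$ of some rank $r\geq1$. By Riemann-Roch its $H^1$ has dimension at least $-r\chi(\Sigma)\geq2$. So $\Gamma$ acts faithfully and without reflections, and by the Chevalley-Shephard-Todd theorem the quotient is smooth only if $\Gamma=1$. The same argument applies to flat bundles, so the two smooth loci correspond under (F1).
\end{remark}

We also need the usual smooth dependence of harmonic metrics on parameters.

\begin{lemma}\label{lem:smooth}
Let $t_0\in M_{\Dol}$ lie over $s_0$. On a small ball $T$ around $t_0$, the universal bundle has a smooth metric which is harmonic on every fiber of $X_T\to T$.
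\end{lemma}

\begin{proof}
Extend a harmonic metric at $t_0$ to a smooth metric $h_0$ on $X_T\cong T\times\Sigma$, and identify $(P,h_0)$ smoothly with a pullback from $\Sigma$. For a Hermitian section $\xi$ of $\ad P|_\Sigma$, put $h=h_0e^\xi$ and consider the skew-Hermitian two-form
\[
N(t,\xi)=\Ad(e^{\xi/2})\bigl(F_h+[\phi,\phi^{*_h}]\bigr)\big|_{\{t\}\times\Sigma}.
\]
By Chern-Weil theory, $\int_\Sigma\kappa(N,\zeta)=0$ for $\zeta$ in the center $\mathfrak z$ of $\mathfrak g$. The derivative of $N$ in $\xi$ at $(t_0,0)$ is $D''D'$. By (F2), $\I\Lambda D''D'$ is the Laplacian of $D''$ on sections, where $\Lambda$ is contraction with an area form. Its kernel is $\mathfrak z$ by stability. So it is an isomorphism from $C^{2,\alpha}$ to $C^{0,\alpha}$ on Hermitian sections orthogonal to $\mathfrak z$. The implicit function theorem and elliptic regularity give a smooth solution of $N(t,\xi_t)=0$.
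\end{proof}

\section{Variation of nonabelian Hodge structure}

\subsection{The differential of the nonabelian Hodge map}
Take $t_0$, $T$ and the metric from Lemma \ref{lem:smooth}. Let $\widehat\nabla$ be the Chern connection of $P$ on the whole of $X_T\cong T\times\Sigma$. Use its parallel transport along the rays of $T$ to identify all the bundles $P|_{\{t\}\times\Sigma}$ unitarily with the one at $t_0$. We obtain smooth families $\nabla_t$, $\phi_t$ and $D_t=\nabla_t+\phi_t+\phi_t^*$ on a fixed bundle with a fixed metric. Note that $\phi_t$ has type $(1,0)$ for a complex structure on $\Sigma$ which varies with $t$.

Let $u$ be a real tangent vector to $T$ at $t_0$, with image $v\in T_{s_0}S^\RR$. A dot denotes the derivative along $u$, and types refer to $X_{s_0}$.

\begin{proposition}\label{prop:key}
The form $b(u):=\dot\nabla^{0,1}+\dot\phi^{1,0}$ is complex-linear in $u$. Moreover $\dot\phi^{0,1}=\phi\mu_v$, and
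\begin{equation}\label{eq:key}
\dot D=(1+C)\,b(u)+(1-C)\,\phi\mu_v .
\end{equation}
\end{proposition}

\begin{proof}
The product lift of $u$ to $X_T\subset X\times T$ is $\tilde u=(\tilde v,u)$, which is complex-linear in $u$. In our gauge, $\widehat\nabla_{\tilde u}$ is the ordinary derivative at every point of $\{t_0\}\times\Sigma$. Writing locally $\phi=\varphi\,\D z$, we get
\[
\dot\nabla=(\iota_{\tilde u}F_{\widehat\nabla})|_\Sigma,\qquad
\dot\phi=(\widehat\nabla_{\tilde u}\varphi)\,\D z+\varphi\,\D(\tilde vz).
\]
Since $F_{\widehat\nabla}$ has type $(1,1)$, the form $\dot\nabla^{0,1}$ is complex-linear in $u$. Since $\varphi$ and $z$ are holomorphic, the same is true of $\dot\phi$. The $(0,1)$-part of $\dot\phi$ is $\varphi\,\dbar(\tilde vz)=\phi\mu_v$. Finally, $\dot\nabla$ is skew-Hermitian, so the definition of $C$ gives
\[
\dot\nabla=(1+C)\dot\nabla^{0,1},\qquad
\dot\phi+\dot\phi^*=(1+C)\dot\phi^{1,0}+(1-C)\dot\phi^{0,1}.
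\]
Their sum is \eqref{eq:key}.
\end{proof}

By (F3), the monodromy map $T\to M_{\B}$ is smooth, and its differential is represented by $a(u):=H\dot D$. Apply $H$ to \eqref{eq:key}. Using Lemma \ref{lem:C}, \eqref{eq:theta} and $(1+C)C=C-1$, we obtain
\begin{equation}\label{eq:a}
a(u)=(1+C)\bigl(Hb(u)+C\theta v\bigr).
\end{equation}
From now on, a vertical vector is identified with the element of $\calH$ representing its class in $H^1(D'')$. Thus $J^B=\I$.

\begin{corollary}\label{cor:vertical}
If $u$ is vertical, then $b(u)=u$ and $\dot D=a(u)=(1+C)u$. The nonabelian Hodge map $M_{\Dol}\to M_{\dR}$ is a diffeomorphism, under which
\[
J^A=\I C,\qquad J^AJ^B=-J^BJ^A=C .
\]
\end{corollary}

\begin{proof}
For vertical $u$, the form $b=b(u)$ equals $\dot D''$, so it is $D''$-closed and represents $u$. The $D_t$ are flat, so $D\dot D=0$. By \eqref{eq:key} applied to $u$ and to $\I u$, both $b+Cb$ and $\I(b-Cb)$ are $D$-closed. Hence $Db=0$. It follows that $b\in\calH$, that $b=u$, and that $\dot D=(1+C)u$ is harmonic.

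The nonabelian Hodge map is a smooth bijection over $S$, and its vertical differential $1+C$ is invertible. So it is a diffeomorphism. Finally $J^A=(1+C)^{-1}\I(1+C)=\frac\I2(1+C)^2=\I C$, and the last identity follows since $C$ is antilinear.
\end{proof}

We now identify $M_{\Dol}$ and $M_{\dR}$ as smooth fiber bundles.

\begin{corollary}\label{cor:dbar}
The connection $\ell+C\theta$ is complex-linear for $M_{\Dol}$.
\end{corollary}

\begin{proof}
The map $Hb$ is a complex-linear projection of $T_{t_0}M_{\Dol}$ onto the vertical space, so the lift with image $\ker Hb$ is complex-linear. Since $a(\ell v)=0$, formula \eqref{eq:a} gives $Hb(\ell v)=-C\theta v$. Hence this lift is $\ell+C\theta$.
\end{proof}

\subsection{The energy and the symplectic connection}
The energy is the smooth function
\[
E(t)=\|\phi_t\|^2=\I\int_\Sigma\kappa(\phi_t\wedge\phi_t^*).
\]
Let $\omega=\I\partial\dbar E$, taken for the complex structure of $M_{\dR}$.

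\begin{lemma}\label{lem:energy}
We have $\D E(u)=\Re\langle a(u),\Psi\rangle-2\Re\langle\phi\mu_v,\phi^*\rangle$.
\end{lemma}

\begin{proof}
Differentiating the integral gives $\dot E=2\Re\langle\dot\phi,\phi\rangle$. By Lemma \ref{lem:C}, $\langle a(u),\Psi\rangle=\langle\dot D,\Psi\rangle$. As $\langle\dot\nabla,\Psi\rangle$ is imaginary, the real part of this is
\[
2\Re\langle\dot\phi,\phi+\phi^*\rangle=\dot E+2\Re\langle\dot\phi^{0,1},\phi^*\rangle .
\]
Now use $\dot\phi^{0,1}=\phi\mu_v$.
\end{proof}

Since $t_0$ was arbitrary, the lemma holds along the whole fiber over $s_0$, with the same $\mu_v$. We differentiate its two terms along this fiber, where $\langle\cdot,\cdot\rangle$ is constant.

\begin{proposition}\label{prop:omega}
For vertical vectors $u_1,u_2,u$ and for $v\in TS^\RR$,
\[
\omega(u_1,u_2)=g(J^Au_1,u_2),\qquad
\omega(\ell v,J^Au)=g\bigl(2(1-C)\theta v,u\bigr).
\]
\end{proposition}

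\begin{proof}
On the fiber, the one-form $p=\langle a(\cdot),\Psi\rangle$ is $J^A$-linear and has real part $\D E$. So $p=2\partial E$ and $\omega=\frac12\D\Im p$ there. By Lemma \ref{lem:C}, $p(u)=\langle\partial_uD_t,\Psi_t\rangle$ at all points $t$ of the fiber near $t_0$. Let the subscript $k$ indicate the derivative along $u_k$. Splitting $\dot D_k=\dot\nabla_k+\dot\Psi_k$ into skew-Hermitian and Hermitian parts, we find
\begin{align*}
2\omega(u_1,u_2)&=\Im\bigl(\langle\dot D_2,\dot\Psi_1\rangle-\langle\dot D_1,\dot\Psi_2\rangle\bigr)\\
&=-\Im\bigl(\langle\dot\Psi_1,\dot\nabla_2\rangle+\langle\dot\nabla_1,\dot\Psi_2\rangle\bigr)
=\Re\langle\I\dot D_1,\dot D_2\rangle .
\end{align*}
By Corollary \ref{cor:vertical}, this equals $\Re\langle(1+C)J^Au_1,(1+C)u_2\rangle=2g(J^Au_1,u_2)$.

Next consider the function $e_v=\D E(\ell v)=-2\Re\langle\phi\mu_v,\phi^*\rangle$ on the fiber. The expression $\langle\psi_1\mu_v,\psi_2^*\rangle$ is symmetric and bilinear in the $(1,0)$-forms $\psi_1,\psi_2$. Moreover $b(u)=u$, so $\dot\phi^*$ is the $(0,1)$-part of the harmonic form $Cu$. Therefore
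\[
\D e_v(u)=-4\Re\langle\phi\mu_v,Cu\rangle=4g(\theta v,Cu).
\]
For real vector fields $x,y$ which are constant in holomorphic coordinates, one has $(\I\partial\dbar E)(x,Jy)=\frac12\bigl(xyE+(Jx)(Jy)E\bigr)$. Apply this in product coordinates on $U\times M_{\B}$. Since $\theta J_S=\I\theta$ and $CJ^A=\I$, we get
\[
\omega(\ell v,J^Au)=\tfrac12\bigl(\D e_v(u)+\D e_{J_Sv}(J^Au)\bigr)=2g(\theta v,Cu)+2g(\theta v,u).
\]
This is the second formula, because $C$ is skew-symmetric for $g$.
\end{proof}

\subsection{Nonlinear harmonic bundles}

\begin{theorem}\label{thm:main}
Let $G$ be any connected complex reductive group. The nonabelian Hodge map identifies $M_{\Dol}$ and $M_{\dR}$ as smooth fiber bundles over $S$. The flat bundle $(M_{\dR},\nabla_{\GM})$ and the Higgs bundle $(M_{\Dol},\theta_{\KS})$ satisfy \eqref{eq:mechanism} for the fiberwise Hitchin metric and $\beta=(1+J^AJ^B)/\sqrt2$. Here $\dbar_{A,0}$ and $\dbar_{B,0}$ are induced by the Gauss-Manin connection, and $\partial_\omega$ is induced by $\omega=\I\partial\dbar E$. In particular, the two bundles form a nonlinear harmonic bundle.
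\end{theorem}

\begin{proof}
Corollary \ref{cor:vertical} gives the first assertion, and shows that $J^A$ and $J^B$ anticommute with $J^C=C$. Corollary \ref{cor:dbar} and Proposition \ref{prop:omega} are the remaining hypotheses of Lemma \ref{lem:real}.
\end{proof}

The auxiliary choices in the theorem are the ones made in \cite[\S\S6.2--6.3]{LS26}.

\begin{remark}
By Corollary \ref{cor:vertical}, a vertical vector with Dolbeault representative $u$ has de Rham representative $(1+C)u$. Hence $\sqrt2\,\beta$, read as a map from the de Rham tangent space $H^1(D)$ to the Dolbeault tangent space $H^1(D'')$, preserves harmonic representatives. It is therefore the Hodge isomorphism of (F2).
\end{remark}

Li and Sheng also expect the theorem to hold for fibers of higher dimension. That question is not addressed here.

\end{document}
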